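# From local heat baths to the convergence of the thermal bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy-entropy balance inequalities define a hierarchy of convex programs that give certified bounds on thermal expectation values of quantum spin systems. Fawzi, Fawzi and Scalet, who introduced it, proved convergence rates for commuting interactions. We determine its accuracy for arbitrary finite-range interactions, in every dimension and at every positive temperature. Up to a small error, its feasible points are the Gibbs states with an arbitrary boundary Hamiltonian in a layer of polylogarithmic width. We also prove exponential convergence at high temperature, and at all temperatures for translation-invariant chains. The main tool is a quantum version of the heat-bath update: every region can be discarded and rebuilt by a channel on a thin neighbourhood, with almost no increase in free energy on any input state.

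## 1 Introduction

An equilibrium state $\omega$ of an infinite quantum spin system is characterized by the energy-entropy balance inequalities
$$
\beta\,\omega(a^*[H,a])\ \ge\ \omega(a^*a)\log\frac{\omega(a^*a)}{\omega(aa^*)}
$$
for all local operators $a$ [2, 5, 20]. Fawzi, Fawzi and Scalet [13] found a matrix form of these inequalities and imposed it on the operators in a box $\Lambda_\ell$. Minimizing and maximizing $\omega(O)$ under this constraint are finite convex programs. They return an interval $\mathcal I_\ell(O)$ that contains the value of $O$ in every equilibrium state. The method is also known as the *thermal bootstrap* [9].

The intervals converge as $\ell\to\infty$, and the cost of the method depends on how fast they do so. The rates in [13] require commuting interactions. To our knowledge, no rate was known without this assumption.

There is a natural benchmark. Keep the terms of $H$ that meet $\Lambda_\ell$, and replace the others by an arbitrary operator outside the box. Let $\mathcal J_\ell(O)$ be the range of the resulting thermal expectation values. Any certificate that assumes nothing about the exterior must contain $\mathcal J_\ell(O)$. We show that the bootstrap essentially attains this limit.

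**Main Result (informal).** *For every finite-range interaction on $\mathbb Z^\nu$ and every positive temperature,*
$$
\mathcal J_\ell(O)\ \subset\ \mathcal I_\ell(O)\ \subset\ \mathcal J_{\ell-r}(O)+\|O\|\,[-\delta,\delta],
\qquad r=O\big(\log^{\nu+2}(\ell/\delta)\big).
$$
*At high temperature, and for translation-invariant chains at any temperature, the length of $\mathcal I_\ell(O)$ decays exponentially in $\ell$.*

The inclusions require neither decay of correlations nor uniqueness of the equilibrium state. In particular, they hold at critical points and at phase coexistence.

The matrix inequality implies that no channel inside the box can lower the free energy of a feasible state. For a classical system, one would now resample a region $A$ from the Gibbs distribution conditioned on its boundary. This update lowers the free energy unless the state is already in conditional equilibrium on $A$.

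The obvious quantum substitutes fail. Resetting $A$ to its own Gibbs state can cost an energy of order $|\partial A|$, and the Petz map of the Gibbs state acts on the whole system. Theorem 8 provides a replacement: a channel that forgets $A$, acts only near $A$, and raises the free energy of *every* input by at most $\delta$.

The closest earlier results concern Markov properties. Chen and Rouzé [8] and Yang [22] showed that Gibbs states can be recovered locally, with prefactors exponential in the size of $A$ or of its boundary. Nishikawa and Kuwahara [19] proved the global Markov property at every temperature. Bergamaschi, Chen and Vazirani [3] extended local recovery to metastable states. Douglas and Mghirbi [11] treat large regions in such states, using comparisons with Gibbs states with an exterior potential and optimizations over channels that discard a core. Their estimates require the local equilibrium identities to hold with an error exponentially small in the cost of a cut.

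Theorem 8 makes no assumption on its input. We need this generality because the states to which we apply it are not yet known to be in equilibrium. Applied to the Gibbs state itself, it gives global recovery with a stretched exponential error, which is weaker than the exponential decay in [19]. We do not know whether Theorem 8 holds with an exponential error.

### 1.1 Organization of the paper

Section 2 defines the bootstrap, boundary conditions and local heat baths. Section 3 states the convergence results. Section 4 presents a local relaxation procedure, whose properties are proved in Section 7. We construct local heat baths in Section 5 and use them to describe the feasible states in Section 6. Appendix A proves the exponential rates.

## 2 Mathematical setup and important concepts

Each site of $\mathbb Z^\nu$ carries the Hilbert space $\mathbb C^q$. Distances are measured in the maximum norm. We write $X_r$ for the $r$-neighbourhood of a set $X$, and $\Lambda_\ell=\{-\ell,\dots,\ell\}^\nu$.

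The interaction consists of self-adjoint terms $h_x$, supported in $\{x\}_1$, with $\|h_x\|\le J$. Grouping sites brings every bounded finite-range interaction into this form. **We absorb $\beta$ into $h_x$**, so that high temperature means small $J$. Put
$$
H_X=\sum_{\{x\}_1\subset X}h_x,\qquad H^X=\sum_{\{x\}_1\cap X\ne\emptyset}h_x .
$$
Unless stated otherwise, the constants $C,c>0$ depend only on $\nu,q,J$ and may change from line to line.

We identify a state $\chi$ with its density matrix and denote its marginals by $\chi_X$. The symbols $S$, $D(\cdot\|\cdot)$ and $I(\cdot:\cdot|\cdot)$ denote entropy, relative entropy and conditional mutual information. The Hilbert–Schmidt product is $\langle X,Y\rangle=\operatorname{Tr}X^*Y$.

On a box $\Lambda$ with $N\ge2$ sites, the free energy is
$$
F(\chi)=\operatorname{Tr}\chi H_\Lambda-S(\chi).
$$
It differs by a constant from $D(\chi\|\rho_\Lambda)$, where $\rho_\Lambda\propto e^{-H_\Lambda}$ is the Gibbs state. Fannes' inequality gives
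$$
|F(\chi)-F(\chi')|\le CN\|\chi-\chi'\|_1^{1/2}. \tag{1}
$$

### 2.1 The thermal bootstrap

**Definition 1** ([13]). Let $(a_i)$ be a basis of the operators on $\Lambda_\ell$. For a state $\chi$ on $\Lambda_{\ell+2}$, set
$$
\mathsf A_{ij}=\chi(a_i^*a_j),\qquad
\mathsf B_{ij}=\chi(a_ja_i^*),\qquad
\mathsf C_{ij}=\chi\big(a_i^*[H^{\Lambda_\ell},a_j]\big).
$$
The state is *feasible at level $\ell$* if
$$
\mathsf A^{1/2}\log\big(\mathsf A^{1/2}\mathsf B^{-1}\mathsf A^{1/2}\big)\mathsf A^{1/2}\le\mathsf C. \tag{2}
$$
As usual, the left side is finite only if $\ker\mathsf B\subset\ker\mathsf A$. Let $\mathcal S_\ell$ be the set of restrictions of feasible states to $\Lambda_\ell$. For a self-adjoint $O$ supported in $\Lambda_\ell$, let $\mathcal I_\ell(O)$ be the smallest closed interval containing $\sigma(O)$ for all $\sigma\in\mathcal S_\ell$.

Inequality (2) includes the self-adjointness of $\mathsf C$. This implies the stationarity constraints $\chi([H^{\Lambda_\ell},a_i])=0$.

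### 2.2 Boundary conditions

**Definition 2.** Let $\mathcal G_\ell$ consist of the restrictions to $\Lambda_\ell$ of the states proportional to $\exp(-H^{\Lambda_\ell}-Y)$. Here $Y$ is any self-adjoint operator with finite support outside $\Lambda_\ell$. Let $\mathcal J_\ell(O)$ be the smallest closed interval containing the values of $O$ on $\mathcal G_\ell$.

No bound on the norm or range of $Y$ is imposed. The length $|\mathcal J_\ell(O)|$ is the influence of the boundary on $O$. Its exponential decay is a quantum form of weak spatial mixing.

### 2.3 Local heat baths

**Definition 3.** Let $A$ be a nonempty subset of a box $\Lambda$. A channel $\Phi$ is a *heat bath for $A$ with range $r$ and error $\delta$* if

1. it acts only on $A_r\cap\Lambda$;
2. its output $\Phi(\chi)$ depends only on $\operatorname{Tr}_A\chi$;
3. $F(\Phi(\chi))\le F(\chi)+\delta$ for every state $\chi$ on $\Lambda$.

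## 3 Applications of the general results

### 3.1 Arbitrary dimension and temperature

Theorem 11 below and Pinsker's inequality give the following statement.

**Corollary 4.** *Let $\ell\ge2$ and $C(\log\ell)^{\nu+2}\le r\le\ell$. For every self-adjoint $O$ supported in $\Lambda_{\ell-r}$,*
$$
\mathcal J_\ell(O)\ \subset\ \mathcal I_\ell(O)\ \subset\
\mathcal J_{\ell-r}(O)+\|O\|\,e^{-cr^{1/(\nu+2)}}\,[-1,1].
$$

Taking $r=\lfloor\ell/2\rfloor$ has three consequences.

- The bootstrap converges faster than every power of $\ell$ if and only if the boundary influence does.
- If $|\mathcal J_\ell(O)|\asymp\ell^{-\eta}$, as one expects at a critical point, then $|\mathcal I_\ell(O)|\asymp\ell^{-\eta}$ with the same exponent.
- Under weak spatial mixing, $|\mathcal I_\ell(O)|$ decays as a stretched exponential. The matrices in (2) have dimension $q^{2|\Lambda_\ell|}$, so accuracy $\delta$ is certified by a program of size quasi-polynomial in $1/\delta$.

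### 3.2 $\nu$-dimensional systems at high temperature

In two regimes, the results of Section 4 yield an exponential rate directly.

**Theorem 5.** *There is $J_*=J_*(\nu,q)>0$ such that, for $J\le J_*$ and every local self-adjoint $O$,*
$$
|\mathcal I_\ell(O)|\le C_O\,e^{-c\ell}.
$$

### 3.3 One-dimensional systems

**Theorem 6.** *For a translation-invariant interaction on $\mathbb Z$, the bound of Theorem 5 holds for every $J$, with constants depending on the interaction and on $O$.*

For chains, accuracy $\delta$ is therefore certified by a program of size polynomial in $1/\delta$.

## 4 Local relaxation

The main tool says that either a local channel lowers the free energy, or the modular flow of the state agrees locally with the Hamiltonian flow. A statement of this kind was first proved in [3]. We give a version adapted to marginals, with a short independent proof.

Fix a box $\Lambda$ with $N$ sites and an integer $R$ with $C_0\log N\le R\le N$, where $C_0$ is sufficiently large. **We write $\varepsilon$ for any quantity bounded by $e^{-cR}$.** Fixed positive powers of such a quantity, and its multiples by a fixed polynomial in $N$, have the same form.

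A *filter* is an entire function $g$, real on $\mathbb R$, with $|g(t+iy)|\le e^{-t^2/2}$ for $|y|\le1$. Let $h$ be self-adjoint and supported in $\{x\}_1\subset\Lambda$, with $\|h\|\le1$. Set
$$
B_x=\{x\}_R\cap\Lambda,\qquad \alpha^x_z(O)=e^{-izH_{B_x}}Oe^{izH_{B_x}},
$$
$$
k=\int g(t)\,\alpha^x_t(h)\,dt,\qquad \hat k=\int g(t)\,\alpha^x_t(k)\,dt .
$$
Both operators are self-adjoint and supported in $B_x$. For a faithful state $\sigma$ on a set containing $B_x$, and for $|\operatorname{Im}z|\le1$, define
$$
\hat k^\sigma(z)=\int g(t-z)\,\sigma^{it}k\sigma^{-it}\,dt .
$$
Shifting the contour gives
$$
\hat k^\sigma(z)=\sigma^{iz}\hat k^\sigma(0)\sigma^{-iz},\qquad
\hat k^\sigma(z)^*=\hat k^\sigma(\bar z),\qquad
\|\hat k^\sigma(z)\|+\|\alpha^x_z(\hat k)\|\le C. \tag{3}
$$

**Proposition 7.** *For each $(x,h,g)$ there is a Lindbladian $\mathcal L$ on $B_x$, with $\|\mathcal L\|_\diamond\le C$, that has the following properties for some constant $c_1>0$.*

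*(a) If a state $\chi$ on $\Lambda$ satisfies $\|\mathcal L\chi\|_1>e^{-c_1R}$, then a channel on $B_x$ lowers $F(\chi)$ by at least $e^{-5c_1R}$.*

*(b) Let $B_x\subset W\subset\Lambda$, and let $\sigma\ge e^{-CN}$ be a state on $W$ with $\|\mathcal L\sigma\|_1\le\varepsilon$. Then*
$$
\big\|\big(\hat k^\sigma(z)-\alpha^x_z(\hat k)\big)\sigma^{1/2}\big\|_2\le\varepsilon\,e^{\pi|\operatorname{Re}z|},
\qquad|\operatorname{Im}z|\le1. \tag{4}
$$

To *regularize* a state means to mix it with the maximally mixed state, with weight $e^{-R}$. This ensures the lower bound in (b) and changes the state by $\varepsilon$ in trace norm.

## 5 Local heat baths from local relaxation

**Theorem 8.** *Let $\Lambda$ be a box with $N\ge2$ sites, and let $r\ge C(\log N)^{\nu+2}$. Every nonempty $A\subset\Lambda$ has a heat bath with range $r$ and error $\exp(-cr^{1/(\nu+2)})$.*

We first construct a channel adapted to one input, using recovery maps built from the marginals of that input. In this section all neighbourhoods are taken in $\Lambda$.

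Let $\chi$ be faithful, $A\subset Z\subset\Lambda$ and $Z'=Z\setminus A$. With $z=\frac12+it$, define
$$
\mathcal R_Z(X)=\int w(t)\,\chi_Z^{z}\chi_{Z'}^{-z}\,(\mathbf 1_A\otimes\operatorname{Tr}_AX)\,\chi_{Z'}^{-\bar z}\chi_Z^{\bar z}\,dt,
\qquad w(t)=\frac{2}{\cosh^3\pi t}.
$$
Since $\int w=1$, this is an average of rotated Petz maps as in [16, 21], with a different weight. It is a channel on $Z$ and fixes $\chi_Z$.

The state $\mathcal R_Z\chi$ is obtained from $\operatorname{Tr}_A\chi$ by a channel from $Z'$ to $Z$. Data processing for the conditional entropy therefore gives
$$
S(\mathcal R_Z\chi)\ \ge\ S(\chi_Z)+S(\Lambda\setminus Z\,|\,Z')_\chi
\ =\ S(\chi)+I(A:\Lambda\setminus Z\,|\,Z')_\chi. \tag{5}
$$

The next lemma bounds the energy cost. Standard recovery estimates would give the square root of a conditional mutual information. We need a linear bound in order to compare the cost with (5).

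**Lemma 9.** *Suppose that $B_x\cap A=\emptyset$, $\chi\ge e^{-CN}$ and $\|\mathcal L\chi\|_1\le\varepsilon$. Then*
$$
\big|\operatorname{Tr}\hat k\,(\mathcal R_Z\chi-\chi)\big|\le C\,\iota_x(Z)+\varepsilon,
\qquad \iota_x(Z)=I(A:B_x\setminus Z\,|\,Z')_\chi .
$$

*Proof.* Write $W=Z\cup B_x$, $W'=W\setminus A$, $\sigma=\chi_W$, $\psi=\sigma^{1/2}$ and $\iota=\iota_x(Z)$. Since $\|\mathcal L\sigma\|_1\le\|\mathcal L\chi\|_1$, estimate (4) applies to $\sigma$. On the strip $0\le\operatorname{Re}z\le\frac12$, consider the bounded analytic functions
$$
M(z)=\chi_Z^z\chi_{Z'}^{-z}\chi_{W'}^z,\qquad
\varphi(z)=M(z)\sigma^{1/2-z},\qquad d(z)=\varphi(z)-\psi .
$$
The subscripts $0$ and $1$ denote values at $z=it$ and $z=\frac12+it$, respectively. Direct computation gives
$$
\varphi_0^*\varphi_0=\sigma,\qquad
\operatorname{Tr}_AM_1^*M_1=\operatorname{Tr}_A\sigma,\qquad
\mathcal R_Z\sigma=\int w\,\varphi_1\varphi_1^*\,dt. \tag{6}
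$$

*Step 1: the size of $d$.* Let $p(z)=1-\langle\psi,\varphi(z)\rangle$. Then $p(0)=0$ and $p'(0)=\iota$. By (6), $\|\varphi_j\|_2=1$, and hence
$$
v_j:=\operatorname{Re}p_j=\tfrac12\|d_j\|_2^2 .
$$
Integrate $p(z)/\sin^2\pi z$ around the strip. The simple pole at $z=0$ lies on the boundary and contributes half its residue. Taking real parts gives
$$
\int\frac{v_0(t)}{\sinh^2\pi t}\,dt+\int\frac{v_1(t)}{\cosh^2\pi t}\,dt=\frac\iota\pi. \tag{7}
$$

*Step 2: real parts of the linear terms.* Write $\hat k^\sigma(i/2)=b'+ib''$ with $b',b''$ self-adjoint. Let $b$ be either of these operators, and put $f(z)=\langle\psi b,d(z)\rangle$. Expanding $\varphi=\psi+d$ yields
$$
2\operatorname{Re}f=\operatorname{Tr}b(\varphi^*\varphi-\sigma)-\operatorname{Tr}b\,d^*d. \tag{8}
$$
On the left boundary the first term vanishes, so $|\operatorname{Re}f_0|\le Cv_0$.

On the right boundary the first term equals
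$$
\operatorname{Tr}\sigma^{-it}b\sigma^{it}\,(M_1^*M_1-\sigma).
$$
By (3), the operator $\sigma^{-it}b\sigma^{it}$ is a linear combination of $\hat k^\sigma(-t\pm i/2)$. Subtract the same combination of $\alpha^x_{-t\pm i/2}(\hat k)$. This combination acts trivially on $A$, so by (6) the trace does not change.

Call the difference $e$, and put $e'=\sigma^{it}e\sigma^{-it}$. These operators are self-adjoint. By (3) and (4), they satisfy $\|e'\|\le C$ and $\|\psi e'\|_2\le\varepsilon e^{\pi|t|}$. The first term of (8) is therefore
$$
\operatorname{Tr}e'(\varphi_1^*\varphi_1-\sigma)=2\operatorname{Re}\langle\psi e',d_1\rangle+\operatorname{Tr}e'd_1^*d_1 .
$$
Since $\|d_1\|_2\le2$, we obtain $|\operatorname{Re}f_1|\le Cv_1+\varepsilon e^{\pi|t|}$.

*Step 3: imaginary parts.* Because $f(0)=0$, the function
$$
\frac{f(z)}{\sin\pi z\,(1+\cos\pi z)}
$$
is analytic on the closed strip. It decays exponentially, so its integrals along the two boundary lines agree. Their imaginary parts give
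$$
\int\frac{\operatorname{Im}f_1}{\cosh^3\pi t}\,dt
=-\int\frac{\sinh\pi t\,\operatorname{Re}f_1}{\cosh^3\pi t}\,dt
-\int\frac{\operatorname{Re}f_0}{\sinh\pi t\,(1+\cosh\pi t)}\,dt .
$$
The kernels on the right are bounded in absolute value by $\cosh^{-2}\pi t$ and $\sinh^{-2}\pi t$, respectively. Step 2 and (7) now imply
$$
\Big|\int w\,f_1\,dt\Big|\le C\iota+\varepsilon. \tag{9}
$$

*Step 4: the energy.* By (6), the quantity in the lemma is
$$
\int w\,\big(2\operatorname{Re}\langle\hat k\psi,d_1\rangle+\langle d_1,\hat kd_1\rangle\big)\,dt .
$$
By (7), the second term contributes at most $C\iota$. By (3) and (4), $\hat k\psi$ is within $\varepsilon$ of $\hat k^\sigma(0)\psi=\psi(b'+ib'')$. Apply (9) to $b'$ and to $b''$. ∎

*Proof of Theorem 8.* If $r\ge N$, replace the whole state by $\rho_\Lambda$. Otherwise set $R=\lfloor c_2r^{1/(\nu+2)}\rfloor$, with $c_2$ small, and fix an input state $\chi^{\rm in}$.

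*Step 1: relaxation around $A$.* For each term of $H_\Lambda$, let $\hat k_x$ and $\mathcal L_x$ be the objects associated with $h=h_x/J$ and $g(t)=\frac12e^{-t^2/2}$. The Hamiltonian is invariant under its own flow. The Lieb–Robinson bound, recalled in (14), therefore gives
$$
\Big\|H_\Lambda-\frac{2J}{\pi}\sum_x\hat k_x\Big\|\le\varepsilon. \tag{10}
$$

Whenever some $x$ with $B_x\subset A_r\setminus A$ satisfies the hypothesis of Proposition 7(a), apply the channel provided there. Each step lowers $F$ by a fixed positive amount, so the procedure terminates. Let $\Theta$ be the composition of these channels, and let $\chi$ be the regularization of $\Theta\chi^{\rm in}$. Then $\Theta$ acts on $A_r\setminus A$, and
$$
F(\chi)\le F(\chi^{\rm in})+\varepsilon,\qquad
\|\mathcal L_x\chi\|_1\le\varepsilon\quad\text{whenever }B_x\subset A_r\setminus A .
$$

Suppose that $A_{2R}\subset Z\subset A_{r-2R}$. If $B_x$ lies inside $Z$ or outside $Z$, then $\mathcal R_Z$ preserves the expectation of $\hat k_x$ in $\chi$. Every other ball lies in $A_r\setminus A$, and Lemma 9 applies to it. Combining this with (5) and (10), we find a constant $C_1$ such that
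$$
F(\mathcal R_Z\chi)-F(\chi)\le C_1\sum_{x:\,B_x\cap Z\ne\emptyset}\iota_x(Z)-I(A:\Lambda\setminus Z\,|\,Z')_\chi+\varepsilon. \tag{11}
$$

*Step 2: choice of $Z$.* We let $Z$ grow at random, starting from $Z(0)=A_{2R}$. Give each $x$ an independent Poisson clock of rate one. When the clock at $x$ rings and $B_x$ meets $Z$, replace $Z$ by $Z\cup B_x$. Stop the process when $Z\not\subset A_{r-2R}$. Thus $Z(t)\subset A_r$ at all times.

Stopping before time $R$ requires a chain of $n=\lfloor r/2R\rfloor-2$ consecutively intersecting balls whose clocks ring in order. The probability of this event is at most
$$
N\,\frac{\big((4R+1)^\nu R\big)^n}{n!}\le Ne^{-n}\le\varepsilon,
$$
provided that $c_2$ is small enough.

Let
$$
u(t)=\mathbb E\,I\big(A:\Lambda\setminus Z(t)\,\big|\,Z(t)\setminus A\big)_\chi ,
$$
so that $0\le u\le CN$. By the chain rule, adding $B_x$ decreases the conditional mutual information by exactly $\iota_x(Z)$. Hence $-u'(t)$ is the expectation of the sum in (11), restricted to the event that the process has not stopped. The stopped event contributes at most $CN\varepsilon$. For $0\le t\le R$ we obtain
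$$
\mathbb E\,F(\mathcal R_{Z(t)}\chi)-F(\chi)\le-C_1u'(t)-u(t)+\varepsilon .
$$
Average over $t\in[0,R]$ with density proportional to $e^{t/C_1}$. The terms containing $u$ form a total derivative, so the average is at most
$$
\frac{u(0)}{e^{R/C_1}-1}+\varepsilon\le\varepsilon .
$$
Some $Z$ therefore satisfies $F(\mathcal R_Z\chi)\le F(\chi)+\varepsilon$. By (1), the channel $\Phi=\mathcal R_Z\Theta$ satisfies $F(\Phi\chi^{\rm in})\le F(\chi^{\rm in})+\varepsilon$. It has the first two properties of Definition 3, and the error is uniform in $\chi^{\rm in}$.

*Step 3: one channel for all inputs.* The channels with those two properties form a compact convex set. The continuous function
$$
(\Phi,\chi)\mapsto F(\Phi\chi)-F(\chi)
$$
is convex in $\Phi$. It is concave in $\chi$, because $S(\chi)-S(\Phi\chi)$ is the conditional entropy of the environment given the output in a Stinespring dilation. This concavity is familiar from the theory of thermodynamic capacity [12]. The minimax theorem gives a single $\Phi$ with error $\varepsilon\le e^{-cR}$ on all inputs. ∎

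## 6 Boundary conditions from local heat baths

**Lemma 10.** *We have $\mathcal G_\ell\subset\mathcal S_\ell$. Moreover, every $\sigma\in\mathcal S_\ell$ is faithful and satisfies*
$$
F(\Phi\sigma)\ge F(\sigma)\quad\text{for every channel $\Phi$ on }\Lambda_{\ell-2}, \tag{12}
$$
*where $F$ is the free energy on $\Lambda_\ell$.*

*Proof.* Let $\chi$ be feasible and $\sigma=\chi_{\Lambda_\ell}$. If $\sigma v=0$ for some $v\ne0$, then $a=|v\rangle\langle u|$ satisfies $\chi(aa^*)=0<\chi(a^*a)$ for a suitable $u$. This contradicts $\ker\mathsf B\subset\ker\mathsf A$, so $\sigma$ is faithful.

For any faithful $\sigma$, put $\Delta_\sigma(X)=\sigma X\sigma^{-1}$. Let $T$ map the $i$th coordinate vector to $a_i\sigma^{1/2}$. Then $T$ is invertible, $\mathsf A=T^*T$ and $\mathsf B=T^*\Delta_\sigma T$. The polar decomposition of $T$ shows that the left side of (2) is $-T^*(\log\Delta_\sigma)T$. Thus (2) is equivalent to
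$$
\chi\big(a^*[H^{\Lambda_\ell}+\log\sigma,a]\big)\ge0\quad\text{for all $a$ on }\Lambda_\ell. \tag{13}
$$

Sum (13) over the Kraus operators of $\Phi$. They commute with $H^{\Lambda_\ell}-H_{\Lambda_\ell}$, so
$$
F(\Phi\sigma)-F(\sigma)=\operatorname{Tr}(\Phi\sigma-\sigma)(H_{\Lambda_\ell}+\log\sigma)+D(\Phi\sigma\|\sigma)\ge0 .
$$

Conversely, let $\chi\propto\exp(-H^{\Lambda_\ell}-Y)$, and let $\sigma$ be its restriction to $\Lambda_\ell$. The isometry $V:a\sigma^{1/2}\mapsto a\chi^{1/2}$ satisfies $V^*\Delta_\chi V=\Delta_\sigma$. The operator Jensen inequality gives $V^*(\log\Delta_\chi)V\le\log\Delta_\sigma$. Since $[Y,a]=0$, this is (13). ∎

**Theorem 11.** *Let $\ell\ge2$ and $C(\log\ell)^{\nu+2}\le r\le\ell$. Then $\mathcal G_\ell\subset\mathcal S_\ell$. For every $\sigma\in\mathcal S_\ell$ there is a self-adjoint $Y$, supported in $\Lambda_\ell\setminus\Lambda_{\ell-r}$, such that $\tau=\exp(-H_{\Lambda_\ell}-Y)$ is a state and*
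$$
D(\sigma\|\tau)\le\exp\big(-cr^{1/(\nu+2)}\big).
$$
*The restriction of $\tau$ to $\Lambda_{\ell-r}$ belongs to $\mathcal G_{\ell-r}$.*

*Proof.* The first inclusion is part of Lemma 10. Put $A=\Lambda_{\ell-r}$, and let $\tau$ minimize $F$ subject to $\operatorname{Tr}_A\tau=\operatorname{Tr}_A\sigma$. The constraint set contains the faithful state $\sigma$, so the minimizer is faithful.

The first-order condition says that $Y=-\log\tau-H_{\Lambda_\ell}$ acts trivially on $A$. In particular $\sigma(Y)=\tau(Y)$, and hence
$$
D(\sigma\|\tau)=F(\sigma)-F(\tau).
$$
Let $\Phi$ be the heat bath for $A$ with range $r-2$ from Theorem 8, and let $\delta$ be its error. Since $\Phi\sigma=\Phi\tau$, inequality (12) gives
$$
F(\sigma)\le F(\Phi\sigma)=F(\Phi\tau)\le F(\tau)+\delta .
$$
Finally, $H_{\Lambda_\ell}-H^A+Y$ is supported outside $A$, which proves the last assertion. ∎

## 7 Properties of local relaxation

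We now prove Proposition 7. Let $\alpha_t$ be the flow of $H_\Lambda$. We use the following standard consequence of the Lieb–Robinson bound [18]. If $O$ is supported within distance $R/2$ of $x$, then
$$
\|\alpha_t(O)-\alpha^x_t(O)\|\le C\|O\|\,e^{C|t|-cR}. \tag{14}
$$
The same estimate holds at smaller radii. Splitting a time integral at $|t|=c'R$ shows that averages against exponentially decaying $L^1$ kernels can be localized with error $\varepsilon$. This is the locality argument of quantum belief propagation [15], in the form given in [6].

### 7.1 Construction of the generator

We use a generator with exact detailed balance, following [7, 10]. Write $\rho=\rho_{B_x}\propto e^{-H_{B_x}}$, and set
$$
V_1=k,\qquad V_2=\rho^{1/2}k\rho^{-1/2}=\int g(t+i/2)\,\alpha^x_t(h)\,dt,\qquad E=V_1^*V_1+V_2^*V_2,
$$
$$
K=\frac E2+\int_0^\infty\frac{\alpha^x_{t/2}(E)-\alpha^x_{-t/2}(E)}{2i\sinh\pi t}\,dt,
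\qquad
\mathcal L\chi=\sum_jV_j\chi V_j^*-K\chi-\chi K^* .
$$
Since $K+K^*=E$, this is a Lindbladian. Cauchy's estimate for $g$ gives $\|[H_{B_x},V_j]\|\le C$. The integrand is therefore bounded near $t=0$, and $\|\mathcal L\|_\diamond\le C$.

In an eigenbasis of $\rho$, the identity $\int_0^\infty\sin(st)/\sinh(\pi t)\,dt=\frac12\tanh(s/2)$ gives
$$
K_{mn}=\frac{\sqrt{\rho_m}}{\sqrt{\rho_m}+\sqrt{\rho_n}}\,E_{mn}.
$$
Consequently
$$
K\rho+\rho K^*=\rho^{1/2}E\rho^{1/2}=\sum_jV_j\rho V_j^*,
$$
and $\mathcal L\rho=0$.

The same construction with $H_\Lambda$ in place of $H_{B_x}$ gives a Lindbladian $\mathcal L'$ with $\mathcal L'\rho_\Lambda=0$. By (14), the two versions of $V_j$ differ by $\varepsilon$. Both versions of $E$ are within $\varepsilon$ of an operator supported within distance $R/2$ of $x$.

In the integrals defining $K$, the ranges $t\le e^{-R}$ and $t\ge c'R$ contribute $\varepsilon$, and (14) applies in between. We conclude that, for some $c_1>0$,
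$$
\|\mathcal L-\mathcal L'\|_\diamond\le e^{-10c_1R}. \tag{15}
$$

### 7.2 Decrease of the free energy

Let $\eta=\|\mathcal L\chi\|_1>e^{-c_1R}$ and $\chi'=e^{s\mathcal L}\chi$, where $s=c\eta\le1$. For small $c$, Taylor's formula gives $\|\chi'-\chi\|_1\ge c'\eta^2$.

The channel $e^{s\mathcal L'}$ fixes $\rho_\Lambda$, so it does not increase $F$. By (1) and (15),
$$
F(\chi')\le F(\chi)+CNe^{-5c_1R}.
$$
Pinsker's inequality implies
$$
S\Big(\frac{\chi+\chi'}2\Big)\ge\frac{S(\chi)+S(\chi')}2+\frac18\|\chi-\chi'\|_1^2 .
$$
The channel $\frac12(\mathrm{id}+e^{s\mathcal L})$ therefore lowers $F$ by at least
$$
ce^{-4c_1R}-CNe^{-5c_1R}\ge e^{-5c_1R}.
$$
This proves (a).

### 7.3 Comparison of the modular flows

Let $\gamma$ be the product of $\rho_{B_x}$ and the maximally mixed state on $W\setminus B_x$. Then $\mathcal L\gamma=0$. Put $\Delta(X)=\gamma X\sigma^{-1}$. For $\lambda>0$, the quadratic functional
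$$
Q_\lambda(X)=\operatorname{Tr}\sigma(\mathbf 1-X)^*(\mathbf 1-X)+\lambda^{-1}\operatorname{Tr}\gamma XX^*
$$
is minimized by $X_\lambda=\lambda(\lambda+\Delta)^{-1}(\mathbf 1)$. Kosaki's formula [17] reads
$$
D(\sigma\|\gamma)=\int_0^\infty\Big(\frac1{1+\lambda}-Q_\lambda(X_\lambda)\Big)\frac{d\lambda}\lambda .
$$

Evolve both $\sigma$ and $\gamma$ by $e^{s\mathcal L}$, and differentiate at $s=0$. By minimality, $X_\lambda$ may be held fixed. Now use
$$
\mathcal L^\dagger(a^*a)=\mathcal L^\dagger(a)^*a+a^*\mathcal L^\dagger(a)+\sum_j[V_j,a]^*[V_j,a].
$$
The contributions of the first two terms add up to the derivative of $Q_\lambda$ at its minimizer in the direction $\mathcal L^\dagger X_\lambda$, so they vanish. The remaining contributions are nonnegative. Keeping only the one containing $V_1=k$ and $\sigma$, we get
$$
\int_0^\infty\big\|[k,X_\lambda]\sigma^{1/2}\big\|_2^2\,\frac{d\lambda}\lambda
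\ \le\ -\operatorname{Tr}(\mathcal L\sigma)(\log\sigma-\log\gamma)
\ \le\ CN\|\mathcal L\sigma\|_1\ \le\ \varepsilon. \tag{16}
$$

Apply the scalar identity
$$
y^{it}=1+\frac{\sinh\pi t}{i\pi}\int_0^\infty\Big(\frac\lambda{\lambda+y}-\frac\lambda{\lambda+1}\Big)\lambda^{it}\,\frac{d\lambda}\lambda
$$
to $\Delta$, and evaluate it on $\mathbf 1$. The spectrum of $\Delta$ lies in $[e^{-CN},e^{CN}]$, and $\|\mathbf 1\|_2\le e^{CN}$. For large $C'$, the range $|\log\lambda|>C'N$ therefore contributes at most $e^{-N}$ to the integral. On the remaining range, use Cauchy–Schwarz and (16). Since $\Delta^{it}(\mathbf 1)=\gamma^{it}\sigma^{-it}$, we obtain
$$
\big\|[k,\gamma^{it}\sigma^{-it}]\sigma^{1/2}\big\|_2\le\varepsilon e^{\pi|t|}.
$$
Multiply by $\gamma^{-it}$ on the left and by $\sigma^{it}$ on the right, and replace $t$ by $-t$. The result is
$$
\big\|\big(\sigma^{it}k\sigma^{-it}-\alpha^x_t(k)\big)\sigma^{1/2}\big\|_2\le\varepsilon e^{\pi|t|}.
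$$
Integration against $g(t-z)$ gives (4) and completes the proof of Proposition 7. ∎

## Appendix A. Details on Section 3

Take $\Lambda=\Lambda_\ell$, $H=H_\Lambda$ and $R=\lfloor\ell/4\rfloor$, with $\ell$ large. Thus $\varepsilon\le e^{-c\ell}$. A *Weyl operator* is a generalized Pauli unitary on one site, and a *string* is a tensor product of Weyl operators.

**Lemma 12.** *Let $P$ be a Weyl operator at a site $x$ with $|x|\le\ell/2$. Suppose that $\|\alpha_z(P)\|\le C$ for $|\operatorname{Im}z|\le2$. Then every $\sigma\in\mathcal S_\ell$ satisfies*
$$
\|\sigma P-\alpha_{-i}(P)\sigma\|_1\le\varepsilon. \tag{17}
$$

*Proof.* Let $h$ be the real or the imaginary part of $P$. For every filter, (12) and Proposition 7(a) give $\|\mathcal L\sigma\|_1\le\varepsilon$. We may regularize $\sigma$.

By (3), $\sigma\hat k^\sigma(0)=\hat k^\sigma(-i)\sigma$. Estimate (4) and Hölder's inequality therefore give
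$$
\|\sigma\hat k-\alpha^x_{-i}(\hat k)\sigma\|_1\le\varepsilon .
$$
By (14), we may replace $\alpha^x$ by $\alpha$ throughout, including in the definition of $\hat k$.

For $\Omega\ge1$, the function $g_\Omega(t)=e^{-t^2/2}\sin(\Omega t)/(\pi t)$ becomes a filter after division by $C\Omega e^\Omega$. Let $h_\Omega$ be obtained by averaging $h$ twice against $g_\Omega$. Then
$$
\|\sigma h_\Omega-\alpha_{-i}(h_\Omega)\sigma\|_1\le C\Omega^2e^{2\Omega}\varepsilon .
$$
Write the sine as a difference of exponentials and shift the contours to $\operatorname{Im}t=\pm1$. The residue at zero gives, for every operator $X$,
$$
\Big\|\int g_\Omega(t)\,\alpha_t(X)\,dt-X\Big\|\le Ce^{-\Omega}\sup_{|\operatorname{Im}z|\le1}\|\alpha_z(X)\| .
$$
Since $\|g_\Omega\|_1\le C\Omega$, it follows that $\|\alpha_z(h_\Omega-h)\|\le C\Omega e^{-\Omega}$ for $z=0$ and $z=-i$. Choose $\Omega$ to be a sufficiently small multiple of $R$. ∎

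### A.1 High temperature

*Proof of Theorem 5.* We adapt the usual uniqueness argument for the KMS condition [5, 14].

Expand each $h_y$ in strings. The $n$-fold commutator of $H$ with $P$ is supported within distance $2n$ of $x$. The absolute values of its coefficients sum to at most $(C_2J)^nn!$, where $C_2=C_2(\nu,q)$. For small $J$, the hypothesis of Lemma 12 therefore holds, and
$$
\alpha_{-i}(P)-P=\sum_Uc_UU,\qquad\sum_U|c_U|e^{d_U}\le\tfrac12 .
$$
Here the string $U$ is supported within distance $d_U$ of $x$.

Let $\mu$ be the difference of two states in $\mathcal S_\ell$. Let $m(n)\le2$ be the maximum of $|\mu(X)|$ over strings $X$ supported in $\Lambda_n\cap\Lambda_\ell$. Note that $\mu(\mathbf 1)=0$.

For $n\le\ell/2$ and a nontrivial string $X$ in $\Lambda_n$, choose $P$ on a site of its support such that $P^*XP=\zeta X$ with $|1-\zeta|\ge1$. Testing (17) against $P^*X$ gives
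$$
m(n)\le\sum_U|c_U|\,m(n+d_U)+\varepsilon .
$$
Fix this value of $\varepsilon$, and let $a=\max_{n\le\ell/2}e^{-n}(m(n)-2\varepsilon)$. The inequality implies
$$
a\le\tfrac12\max\{a,2e^{-\ell/2}\}.
$$
Hence $m(n)\le2\varepsilon+e^{n-\ell/2}$ for $n\le\ell/2$. Expanding $O$ in strings finishes the proof. ∎

### A.2 One-dimensional systems

We use three known facts about translation-invariant finite-range chains [1, 4]. Let $\alpha^{(m)}$ denote the flow of $H_{\Lambda_m}$.

1. If $X$ is supported in $\Lambda_n$, $m\ge n\ge1$ and $|z|\le2$, then
$$
\|\alpha^{(m)}_z(X)\|\le e^{Cn}\|X\|,\qquad
\|\alpha^{(m+1)}_z(X)-\alpha^{(m)}_z(X)\|\le e^{Cn-c(m-n)\log(m-n+1)}\|X\|.
$$
2. For adjacent intervals $X,Y$, the operator $e^{-H_{X\cup Y}/2}e^{(H_X+H_Y)/2}$ and its inverse have norm at most $C$. It is within $Ce^{-cm\log m}$ of an operator supported within distance $m$ of the cut.
3. In the Gibbs state of any finite interval, two operators of norm one, supported in intervals at distance $d$, have covariance at most $Ce^{-cd}$.

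*Proof of Theorem 6.* Let $\sigma\in\mathcal S_\ell$, $n=\lfloor c_3\ell\rfloor$ and $\Gamma=\Lambda_n$, where $c_3>0$ is small. Fact 1 and translation invariance verify the hypothesis of Lemma 12. Apply (17) successively to the factors of a string, and then expand in strings. For every $X$ supported in $\Lambda_{2n}$, this gives
$$
\|\sigma X-\alpha_{-i}(X)\sigma\|_1\le e^{Cn}\varepsilon\|X\| .
$$

Take $X=\alpha^{(2n)}_{i/2}(U)$, where $U$ is a unitary on $\Gamma$. Write $\alpha_{i/2}(U)-X$ as a telescoping sum. By Fact 1, this difference and its image under $\alpha_{-i}$ have norm at most $e^{-cn\log n}$. Therefore
$$
\big\|\sigma\,e^{H/2}Ue^{-H/2}-e^{-H/2}Ue^{H/2}\,\sigma\big\|_1\le e^{Cn}\varepsilon+e^{-cn\log n}. \tag{18}
$$

Put
$$
G=e^{-H/2}e^{(H_\Gamma+H_{\Lambda\setminus\Gamma})/2},\qquad T=G\rho_\Gamma^{1/2}.
$$
The operator $G$ is a product of two operators of the kind in Fact 2. Hence $\|G^{\pm1}\|\le C$ and $\|T^{\pm1}\|\le e^{Cn}$. Moreover, $e^{-H/2}Ue^{H/2}=TUT^{-1}$.

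By (18), the positive operator $T^{-1}\sigma(T^*)^{-1}$ commutes with every $U$, up to the same trace-norm error multiplied by $e^{Cn}$. Averaging over $U$ and choosing $c_3$ small, we obtain
$$
\|\sigma-G(\rho_\Gamma\otimes\xi)G^*\|_1\le e^{-c\ell}
$$
for some $\xi\ge0$ on $\Lambda\setminus\Gamma$ with $\operatorname{Tr}\xi\le C$.

The superexponential decay in Fact 2 gives an expansion in strings,
$$
G=\sum_Uc_UU,\qquad\sum_U|c_U|e^{d_U}\le C,
$$
where $U$ is supported within distance $d_U$ of the two cuts. Discarding the terms with $d_U>n/2$ costs $Ce^{-n/2}$.

The remaining strings commute with $O$. Each is a product of operators on the left end of $\Gamma$, its right end, and its exterior. Applying Fact 3 to each pair of strings yields
$$
\big|(\rho_\Gamma\otimes\xi)(G^*OG)-\rho_\Gamma(O)\,(\rho_\Gamma\otimes\xi)(G^*G)\big|\le C_Oe^{-cn}.
$$
Since $(\rho_\Gamma\otimes\xi)(G^*G)$ is within $e^{-c\ell}$ of $1$, every $\sigma\in\mathcal S_\ell$ satisfies $|\sigma(O)-\rho_\Gamma(O)|\le C_Oe^{-c\ell}$. ∎
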